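# The q-Berele insertion is reversed by its own rule: a short proof of Nteka's intertwining theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nteka's $q$-deformation of Berele insertion satisfies an intertwining relation $KM=LK$. This relation yields a Pieri rule, a Littlewood identity and the Markov property of the shape. We give a short self-contained proof of it. Insertion applies one local rule down a symplectic Gelfand–Tsetlin pattern. We show that the same rule, applied upwards, is its time reversal. The intertwining relation then says that the probabilities of the upward process add up to one.

## 1. Introduction

Nteka [N1] introduced a randomised version of Berele's symplectic insertion [Be], using jump probabilities of the kind found by Borodin and Petrov [BoP] in type A. Her main theorem is the intertwining relation [N1, Theorem 6.2], stated below as Theorem 1. Her other results on the $q$-deformed algorithm are deduced from it. See also her thesis [N2, Chapter 4].

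**The known proof.** The only proof I know is Nteka's [N1, Section 8]. Like the type A argument of O'Connell and Pei [OP], it is an induction on the rank through an auxiliary intertwining relation. The auxiliary kernel lives on three consecutive rows and is given by a table of thirteen kinds of transition. The auxiliary relation is checked in four families of cases, each by computing and adding up to four rational expressions. Rank one is computed separately.

**What is new.** We identify the reverse of the $q$-Berele insertion. It is the same rule run upside down, including the rule at the wall. This gives an identity for each individual insertion route (Proposition 3), which refines Theorem 1. The identity holds because the factors in the probability of a route are the factors by which the $q$-factorials in the weight drop.

The proof needs no induction on the rank, no auxiliary kernel and no outside result. Its only additive $q$-identity is
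$$(1-q^A)+q^A(1-q^B)=1-q^{A+B}.\tag{1}$$

**Credit for the method.** Proving an identity by matching forward and backward probabilities is a method used by Bufetov and Matveev [BM] and formalised by Bufetov and Petrov [BuP]. Aigner and Frieden [AF] applied it to a type A insertion that specialises to the $q$-row insertion of [BoP]. At $q=0$, the invertibility of the symplectic insertion is Berele's theorem, and Roby and Terada [RT] gave local rules for it. The factorial form (3) of the weight is standard in type A; see [OP].

## 2. The theorem

Fix $n\ge1$, $N=2n$, $0\le q<1$ and $a_1,\dots,a_n>0$. Write
$$[\ell]=1-q^\ell,\qquad [\ell]!=[1][2]\cdots[\ell],$$
with $q^0=1$ and $q^\infty=0$. Number the letters $1<\bar1<\dots<n<\bar n$ as $1,\dots,N$, and give them the weights $b_{2j-1}=a_j$ and $b_{2j}=a_j^{-1}$.

A *pattern* $Z$ is an array of integers $z^k_i$, for $1\le k\le N$ and $1\le i\le\lceil k/2\rceil$, such that
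$$z^{k+1}_{i+1}\le z^k_i\le z^{k+1}_i .$$
We call these entries *particles*. Here and below we use the fixed boundary values $z^k_0=\infty$, and $z^k_i=0$ for $i>\lceil k/2\rceil$, in all rows $0\le k\le N$. The *shape* of $Z$ is the partition $z^N$. With $|z^k|=\sum_{i\ge1}z^k_i$, put
$$a^Z=\prod_{k=1}^N b_k^{\,|z^k|-|z^{k-1}|},\qquad
\kappa(Z)=\prod_{k=0}^{N-1}\prod_{i\ge1}\frac{[z^{k+1}_i-z^{k+1}_{i+1}]!}{[z^{k+1}_i-z^k_i]!\,[z^k_i-z^{k+1}_{i+1}]!}.\tag{2}$$
The factors with $i>\lceil k/2\rceil$ equal $1$. The others are the $q$-binomial coefficients of [N1].

**Insertion** [N1, Section 5]. To insert the letter $m$, let $z^m_1$ attempt a unit move to the right. An attempt in row $x=z^k$, with $k<N$, triggers an attempt in row $y=z^{k+1}$. Set
$$r_i=q^{y_i-x_i}\frac{[x_{i-1}-y_i]}{[x_{i-1}-x_i]},\qquad
l_i=q^{x_i-y_{i+1}}\frac{[y_{i+1}-x_{i+1}]}{[x_i-x_{i+1}]},$$
computed from the values before the insertion.

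- Suppose $x_i$ attempts to move right. With probability $r_i$, it moves and $y_i$ attempts to move right. Otherwise it moves and $y_{i+1}$ attempts to move right. If $k=2i-1$, this second outcome is changed: $x_i$ stays and $y_i$ attempts to move left.
- Suppose $x_i$ attempts to move left. It moves. With probability $l_i$, the particle $y_{i+1}$ then attempts to move left; otherwise $y_i$ does.

The attempt in row $N$ always succeeds. Let $I_m(Z,Z')$ be the probability that inserting $m$ into $Z$ gives $Z'$. For partitions $\lambda$ with at most $n$ parts, define
$$M(Z,Z')=\sum_{m=1}^N b_m I_m(Z,Z'),\qquad K(\lambda,Z)=a^Z\kappa(Z)\,\mathbf 1_{z^N=\lambda},$$
$$L(\lambda,\lambda+\mathbf e_i)=[\lambda_{i-1}-\lambda_i],\qquad L(\lambda,\lambda-\mathbf e_i)=[\lambda_i-\lambda_{i+1}]\qquad(1\le i\le n).$$
Here $\lambda_0=\infty$ and $\lambda_{n+1}=0$, and all other entries of $L$ are zero.

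**Theorem 1** (Nteka). $KM=LK$.

## 3. One rule, run in two directions

Draw $z^k_i$ at the site in row $k$ and column $k+2-2i$. The sites are fixed, and a move changes only the value at a site. For $N=4$, with `zki` standing for $z^k_i$:

```
column   -1    0    1    2    3    4    5    6
row 0          0         ∞
row 1     0        z11        ∞
row 2          0        z21        ∞
row 3     0        z32       z31        ∞
row 4          0        z42       z41        ∞
```

Join neighbours in a row by *horizontal* edges. Join the sites of two adjacent rows, in column order, by a *zigzag* of *slanted* edges. The *length* $|e|$ of an edge is its right value minus its left value, or $\infty$ if it touches an $\infty$. We abbreviate $[\,|e|\,]$ to $[e]$.

An array is a pattern exactly when no slanted edge has negative length. Definition (2) reads
$$\kappa=\prod_{h\text{ horizontal}}[h]!\;\Big/\prod_{s\text{ slanted}}[s]!\,,\tag{3}$$
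with both products over the finite edges.

### The rule

Let a particle $u$ be *active*, heading left or right. In the zigzag between its row and the next row to be visited, let $t,u,v,w$ be consecutive sites, listed in the direction in which $u$ is heading. Call the horizontal edge $uw$ the *gap* of $u$.

```
     u-----w
    / \   /
   /   \ /
  t     v
```

A *step* from $u$ is either a push or a pull. If $u$ is in column 1 and heading right, the pull is replaced by a bounce.

| Step | Probability | $u$ | Next active site | *Chosen edge* |
|---|---|---|---|---|
| push | $q^{\lvert uv\rvert}\,[vw]/[uw]$ | moves | $v$, same heading | $vw$ |
| pull | $[uv]/[uw]$ | moves | $t$, same heading | $uv$ |
| bounce | $[uv]/[uw]$ | stays | $v$, heading left | $uv$ |

All lengths are measured in the pattern from which the run starts. The two available probabilities add up to $1$ by (1).

The next gap is at least as long as the chosen edge: after a push it runs from $v$ past $w$, and otherwise it is $tv$. So a run whose first gap is positive never meets a zero denominator. No boundary zero is ever activated, because a leftward push from column 1 has $|vw|=0$.

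**Insertion is this rule run downwards**, from $z^m_1$ heading right, until a particle of row $N$ is activated and moves. Indeed, $(t,u,v,w)$ is $(y_{i+1},x_i,y_i,x_{i-1})$ when heading right and $(y_i,x_i,y_{i+1},x_{i+1})$ when heading left. The push probabilities are therefore $r_i$ and $l_i$.

**Define deletion to be this rule run upwards.** It starts from a given particle of row $N$, with a given heading and a positive gap. It stops when an $\infty$ is activated.

### Routes

A *route* $\gamma$ from row $m$ consists of:

- a path of particles $p_m,\dots,p_N$ along slanted edges, with $p_k$ in row $k$ and $p_m$ the rightmost particle of its row;
- displacements $(\delta_m,\dots,\delta_N)$ of the form $(1,\dots,1)$ or $(1,\dots,1,0,-1,\dots,-1)$, where the $0$ is at a particle in column 1 and may come first.

Write $Z\pm\gamma$ for the array obtained by adding $\pm\delta_k$ at each $p_k$.

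An insertion of $m$ follows such a route downwards and adds it to the pattern. A deletion follows a route upwards and subtracts it. To see the latter, note that pushing an $\infty$ has probability $0$. So a deletion ends with a leftward pull or a bounce, made by the rightmost particle of a row. Its successive displacements are thus $(-1,\dots,-1)$ or $(1,\dots,1,0,-1,\dots,-1)$, where the $0$ may come last. Reversed and negated, these are the displacements of a route.

Conversely, a route prescribes the start and every step of both runs. Let $\operatorname{Ins}(Z,\gamma)$ be the probability that the insertion into $Z$ follows $\gamma$. Let $\operatorname{Del}(Z',\gamma)$ be the probability that the deletion from $Z'$ follows $\gamma$. Each is the product of the probabilities of the prescribed steps.

## 4. The proof

**Lemma 2.** *Follow a route in either direction. Each finite edge changes length by at most $1$. Among finite edges, those that shrink are exactly the chosen edges and the gaps of the particles that move.*

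*Proof.* At most one particle moves in each row, which settles the horizontal edges. In a zigzag where a step is made, the particles that move are:

- $u$ and $v$, for a push (a particle pushed to the right is not in column 1, so it cannot bounce);
- $u$ and possibly $t$, for a pull;
- $v$, towards $u$, for a bounce (if $v=\infty$, nothing moves and $uv$ is infinite).

In each case a block of consecutive particles moves by one unit. So the only edge of the zigzag that shrinks is the one in front of the block, and this is the chosen edge.

The only other zigzag that can contain a moving particle is the one above $p_m$ in an insertion. There the edge in front of $p_m$ is infinite. ∎

In a run of positive probability every chosen edge has positive length, so by Lemma 2 **the output is a pattern**. Conversely, suppose $Z$ and $Z+\gamma$ are both patterns. Then in both runs the first gap and all chosen edges are positive, hence so are all the gaps.

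**Proposition 3** (reversal). *Let $\gamma$ be a route from row $m$. Suppose $Z$ and $Z'=Z+\gamma$ are patterns, with shapes $\lambda$ and $\lambda'$. Then*
$$b_m\,K(\lambda,Z)\operatorname{Ins}(Z,\gamma)=L(\lambda,\lambda')\,K(\lambda',Z')\operatorname{Del}(Z',\gamma).$$

*Proof.* Put $\delta_{m-1}=0$. The ratio $a^{Z'}/a^Z=\prod_{k\ge m}b_k^{\delta_k-\delta_{k-1}}$ equals $b_m$ if there is no bounce. If there is a bounce in row $j$, it equals $b_m/(b_jb_{j+1})$, which is again $b_m$ because $j$ is odd. So $b_ma^Z=a^{Z'}$.

Let $\kappa_0$ be the expression (3) with each edge given the smaller of its lengths in $Z$ and $Z'$. By Lemma 2 and $[\ell]!/[\ell]=[\ell-1]!$, each of the two runs satisfies
$$\kappa(\text{starting pattern})\cdot\frac{\prod_{\text{chosen edges }c}\,[c]}{\prod_{u\text{ moves}}\,[\text{gap of }u]}=\kappa_0.\tag{4}$$
Infinite edges do not affect this, since $[\infty]=1$. By the table, the probability of the run is
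$$q^{E}\cdot\frac{\prod_{\text{chosen edges }c}\,[c]}{\prod_{u\text{ makes a step}}\,[\text{gap of }u]},\tag{5}$$
where $E$ is the sum of $|uv|$ over all pushes.

The denominators in (4) and (5) differ in at most two factors.

- A bouncing particle makes a step but does not move. Let $\beta=[\text{its gap}]$, or $\beta=1$ if there is no bounce.
- In the insertion, $p_N$ moves but makes no step. Its factor is $L(\lambda,\lambda')$, by the definition of $L$.

The number $\beta$ is the same for both runs, because the bouncing particle heads right in both and its row does not change.

The number $E$ is also the same. In either run, the pushes occur along exactly those edges $p_kp_{k+1}$ with
$$\delta_k=\delta_{k+1}=\operatorname{column}(p_{k+1})-\operatorname{column}(p_k),$$
and such an edge has the same length in $Z$ and $Z'$.

Therefore
$$\kappa(Z)\operatorname{Ins}(Z,\gamma)=L(\lambda,\lambda')\,\frac{q^E\kappa_0}{\beta},\qquad
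\kappa(Z')\operatorname{Del}(Z',\gamma)=\frac{q^E\kappa_0}{\beta}.$$
Together with $b_ma^Z=a^{Z'}$, this proves the claim. ∎

**Proof of Theorem 1.** Fix a partition $\lambda$ and a pattern $Z'$ of shape $\lambda'$. Both $(KM)(\lambda,Z')$ and $(LK)(\lambda,Z')$ vanish unless $\lambda'=\lambda\pm\mathbf e_i$ for some $i$, so assume this.

Let $\Gamma$ be the set of routes $\gamma$ for which $Z'-\gamma$ is a pattern of shape $\lambda$. Start a deletion from $Z'$ with the move that takes $\lambda'$ to $\lambda$. Its first gap is positive because $\lambda$ is a partition. Its output is a pattern of shape $\lambda$, so
$$\sum_{\gamma\in\Gamma}\operatorname{Del}(Z',\gamma)=1.$$
Write $m(\gamma)$ for the first row of $\gamma$. Proposition 3 gives
$$\begin{aligned}
(KM)(\lambda,Z')&=\sum_{\gamma\in\Gamma}b_{m(\gamma)}\,K(\lambda,Z'-\gamma)\operatorname{Ins}(Z'-\gamma,\gamma)\\
&=L(\lambda,\lambda')\,K(\lambda',Z')\sum_{\gamma\in\Gamma}\operatorname{Del}(Z',\gamma)\;=\;(LK)(\lambda,Z').\qquad\blacksquare
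\end{aligned}$$

**Example.** Let $Z$ have rows $(1),(2),(3,1),(4,2)$, and insert $\bar1$, so that $m=2$. A pull followed by a bounce gives $Z'$ with rows $(1),(3),(3,1),(4,1)$. The deletion along the same route is a pull, a bounce and a pull. Here $L(\lambda,\lambda')=[2]$, and
$$\kappa(Z)=\frac{[2]^4}{[1]^4},\qquad \operatorname{Ins}=[1]\cdot\frac{[1]}{[2]},\qquad
\kappa(Z')=\frac{[3]^2}{[1]^2},\qquad \operatorname{Del}=\frac{[2]}{[3]}\cdot1\cdot\frac{[2]}{[3]}.$$
Both $\kappa(Z)\operatorname{Ins}$ and $L(\lambda,\lambda')\kappa(Z')\operatorname{Del}$ equal $[2]^3/[1]^2$.

## 5. Consequences

For completeness we deduce the other main results of [N1] (Proposition 6.3, Theorem 6.4, Corollary 6.5 and Theorem 7.1), by the standard argument used there.

Put $S=\sum_j(a_j+a_j^{-1})$. The $q$-deformed symplectic Schur function is $P_\lambda=\sum_ZK(\lambda,Z)$. It is positive, since setting each particle $z^k_i$ equal to $\lambda_i$ gives a pattern of shape $\lambda$.

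For a sequence of shapes $f=(f^0=\emptyset,f^1,\dots,f^d)$, put
$$L(f)=\prod_{j=1}^dL(f^{j-1},f^j),\qquad Q^\lambda_d=\sum_{f:\,f^d=\lambda}L(f).$$
For a word $\sigma$ of length $d$, put $a^\sigma=\prod_jb_{\sigma_j}$. Let $\phi_\sigma(Z,f)$ be the probability that inserting $\sigma$ into the zero pattern produces the successive shapes $f$ and the final pattern $Z$.

**Corollary 4** (Nteka).

1. *Pieri rule:* $\sum_\mu L(\lambda,\mu)P_\mu=S\,P_\lambda$.
2. *Joint weight:* $\sum_\sigma a^\sigma\phi_\sigma(Z,f)=L(f)\,K(f^d,Z)$.
3. *Littlewood identity:* $S^d=\sum_\lambda Q^\lambda_dP_\lambda$.
4. *Markov property:* Insert independent letters into the zero pattern, each equal to $m$ with probability $b_m/S$. The patterns form a Markov chain with kernel $M/S$. The shapes form a Markov chain with kernel $L(\lambda,\mu)P_\mu/(SP_\lambda)$. Given the shapes up to time $d$, the pattern at time $d$ has law $K(f^d,\cdot)/P_{f^d}$. The shape at time $d$ has law $S^{-d}Q_d^\lambda P_\lambda$.

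*Proof.* Every row of $M$ sums to $S$, so summing Theorem 1 over $Z'$ gives part 1.

Part 2 holds for $d=0$, because the zero pattern is the only pattern of empty shape and has weight $1$. Appending a letter multiplies the left side by $M$ and restricts it to patterns of shape $f^{d+1}$. By Theorem 1, this turns $K(f^d,\cdot)$ into $L(f^d,f^{d+1})K(f^{d+1},\cdot)$. Part 2 follows by induction on $d$. Summing it over $Z$ and $f$ gives part 3.

In part 4, the statement about patterns is the definition of $M$. By part 2,
$$\Pr(f,Z)=S^{-d}L(f)K(f^d,Z),\qquad\text{so}\qquad\Pr(f)=S^{-d}L(f)P_{f^d}.$$
Taking ratios gives the conditional law of the pattern and the kernel of the shapes. Summing over $f$ with $f^d=\lambda$ gives the law of the shape. ∎

## References

[AF] F. Aigner and G. Frieden, *qRSt: A probabilistic Robinson–Schensted correspondence for Macdonald polynomials*, arXiv:2009.03526.

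[Be] A. Berele, *A Schensted-type correspondence for the symplectic group*, J. Combin. Theory Ser. A 43 (1986), 320–328.

[BoP] A. Borodin and L. Petrov, *Nearest neighbor Markov dynamics on Macdonald processes*, arXiv:1305.5501.

[BM] A. Bufetov and K. Matveev, *Hall–Littlewood RSK field*, Selecta Math. 24 (2018).

[BuP] A. Bufetov and L. Petrov, *Yang–Baxter field for spin Hall–Littlewood symmetric functions*, Forum Math. Sigma 7 (2019); arXiv:1712.04584.

[N1] I. Nteka, *A q-deformation of the symplectic Schur functions and the Berele insertion algorithm*, arXiv:1705.05454.

[N2] I. Nteka, *Positive temperature dynamics on Gelfand–Tsetlin patterns restricted by wall*, PhD thesis, University of Warwick, 2016; arXiv:1802.07359.

[OP] N. O'Connell and Y. Pei, *A q-weighted version of the Robinson–Schensted algorithm*, Electron. J. Probab. 18 (2013), no. 95.

[RT] T. Roby and I. Terada, *A two-dimensional pictorial presentation of Berele's insertion algorithm for symplectic tableaux*, arXiv:math/0407046.
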